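\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Tensor algebras of subproduct systems: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartz and Shalit proved that two subproduct systems with Hilbert space fibers, of any dimension, have boundedly (isometrically) isomorphic tensor algebras exactly when the systems are similar (isomorphic).
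We give a short, self-contained proof, in which the similarity is given by a formula.
The proof rests on one identity between two characters, obtained by dividing by a Blaschke factor.
It needs no noncommutative function theory, no dilation theory and no description of the character space.
\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Subproduct systems and tensor algebras}

Subproduct systems arose in the study of semigroups of completely positive maps \cite{BM10,SS09}.
We consider systems over $\bN$ whose fibers are complex Hilbert spaces, with no restriction on their dimension.

\begin{definition}
A \emph{subproduct system} is a sequence $X=(X_n)_{n\ge0}$ of Hilbert spaces $X_n\subseteq X_1^{\otimes n}$, where $X_0=\bC$ and $X_{m+n}\subseteq X_m\otimes X_n$.
With $p_n$ the orthogonal projection of $X_1^{\otimes n}$ onto $X_n$, we write
\[
xy=p_{m+n}(x\otimes y)\qquad (x\in X_m,\ y\in X_n).
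\]
\end{definition}

Since $p_{m+n}=p_{m+n}(p_m\otimes p_n)$, this product is associative, and
\begin{equation}\label{eq:products}
x_1\cdots x_n=p_n(x_1\otimes\cdots\otimes x_n)\qquad (x_1,\dots,x_n\in X_1).
\end{equation}
In particular, the products \eqref{eq:products} span a dense subspace of $X_n$.

\begin{definition}
For $x\in X_m$, let $S(x)$ be the operator $y\mapsto xy$ on the \emph{Fock space} $\cF_X=\bigoplus_{n\geq0} X_n$.
The \emph{tensor algebra} $\cA_X$ is the norm closed unital algebra generated by $S(X_1)$.
\end{definition}

We need only the most basic facts about the grading of $\cA_X$. They are well known \cite{DM14,SS09}, and we include the proof.

\begin{proposition}\label{prop:grading}
The map $S$ embeds each $X_n$ isometrically in $\cA_X$, and $S(x)S(y)=S(xy)$. Identify $x$ with $S(x)$. Then:
\begin{enumerate}
\item The span $\cP_X$ of the spaces $X_n$ is a dense subalgebra of $\cA_X$.
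\item There are contractions $\Phi_n\colon\cA_X\to X_n$, equal to the identity on $X_n$ and to zero on the other fibers, and
\begin{equation}\label{eq:cauchy}
\Phi_n(TT')=\sum_{k=0}^n\Phi_k(T)\,\Phi_{n-k}(T')\qquad(T,T'\in\cA_X).
\end{equation}
\item For $\lambda\in\bT$ there is an isometric automorphism $\Gamma_\lambda$ of $\cA_X$ that acts on $X_n$ as multiplication by $\lambda^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x\in X_m$, the operator $S(x)$ sends the mutually orthogonal spaces $X_n$ into the mutually orthogonal spaces $X_{m+n}$ with norm at most $\|x\|$, and $S(x)1=x$. So $\|S(x)\|=\|x\|$.
Associativity gives $S(x)S(y)=S(xy)$. Together with \eqref{eq:products}, this gives $S(X_n)\subseteq\cA_X$ and (1).
Let $\Phi_n(T)$ be the component in $X_n$ of the vector $T1$. Formula \eqref{eq:cauchy} is clear on $\cP_X$ and extends by continuity.
Finally, let $\Gamma_\lambda$ be conjugation by the unitary $\bigoplus_n\lambda^nI_{X_n}$.
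\end{proof}

We use the same symbols $\Phi_n$ and $\Gamma_\lambda$ for every subproduct system, and write composition of maps as juxtaposition.
By \eqref{eq:cauchy}, $\Phi_0$ is a character, called the \emph{vacuum state}.
A homomorphism $\psi\colon\cA_X\to\cA_Y$ is \emph{vacuum preserving} if $\Phi_0\psi=\Phi_0$. The \emph{gauge automorphisms} $\Gamma_\lambda$ are examples.

\subsection{The isomorphism problem}

The problem is to decide how much of $X$ can be recovered from $\cA_X$. The relevant notions of equivalence are the following.

\begin{definition}
A \emph{similarity} $V\colon X\to Y$ of subproduct systems is a sequence of invertible operators $V_n\colon X_n\to Y_n$ with $\sup_n\|V_n\|<\infty$, $\sup_n\|V_n^{-1}\|<\infty$ and
\begin{equation}\label{eq:similarity}
V_{m+n}(xy)=(V_mx)(V_ny)\qquad(x\in X_m,\ y\in X_n).
\end{equation}
It is an \emph{isomorphism} if every $V_n$ is unitary.
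\end{definition}

Shalit and Solel \cite[Theorem 9.7]{SS09} recovered $X$ from $\cA_X$ when the algebra isomorphism is isometric and vacuum preserving. Dor-On and Markiewicz \cite[Section 6]{DM14} did so when it is bounded and vacuum preserving.
The difficulty is to remove the assumption on the vacuum.
The usual tool is the ``disc trick'' of Davidson, Ramsey and Shalit \cite[Proposition 4.7]{DRS11}, and the case $\dim X_1<\infty$ was completed by Kakariadis and Shalit \cite[Theorem 3.4]{KS19}.

Hartz and Shalit \cite{HS24} settled the general case.
They use the universal property of $\cA_X$ to identify its character space with the zero set of an ideal in the noncommutative disc algebra, and show that an isomorphism induces a biholomorphism between two such sets.
A Schwarz lemma for these sets, following Hartz \cite[Section 9]{Har17}, shows that some disc is carried onto a disc.
A continuity argument with circles in these discs then yields a vacuum preserving isomorphism, to which the results of \cite{DM14} are applied.

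More recently, Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS26} replaced the disc trick by a ``two-circle trick'', which applies to homogeneous varieties in the ball of any finite dimensional operator space.
Their algebras consist of noncommutative functions in finitely many variables, whereas a tensor algebra with infinite dimensional fibers need not be a function algebra \cite[Section 3.3]{HS24}.

\subsection{The main result}

Our goal is a direct proof of the theorem of Hartz and Shalit \cite[Theorem 1.8]{HS24}, which we state together with the formula that the proof provides.

\begin{theorem}\label{thm:main}
For subproduct systems $X$ and $Y$, the following are equivalent:
\begin{enumerate}
\item $\cA_X$ and $\cA_Y$ are boundedly isomorphic.
\item $\cA_X$ and $\cA_Y$ are completely boundedly isomorphic.
\item There is a similarity $X\to Y$.
\end{enumerate}
The same holds with ``isometrically'', ``completely isometrically'' and ``isomorphism'' in place of ``boundedly'', ``completely boundedly'' and ``similarity''.

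Explicitly, let $\varphi\colon\cA_X\to\cA_Y$ be a bounded isomorphism, let $r=\|\Phi_0\varphi|_{X_1}\|$, and choose $\lambda\in\bT$ with $\lambda+\bar\lambda=1+r^2$. Then the maps
\begin{equation}\label{eq:formula}
V_n=\Phi_n\,\varphi\,\Gamma_\lambda\,\varphi^{-1}\,\Gamma_\lambda\,\varphi\,\big|_{X_n}
\end{equation}
form a similarity, which is an isomorphism if $\varphi$ is isometric.
\end{theorem}

Several ideas in the proof are borrowed.
The shape of the composition in \eqref{eq:formula} comes from \cite{DRS11}, the use of an extremal case of the maximum principle from \cite{Har17,HS24}, and the passage to terms of lowest degree from \cite{DM14,SS09}.
Dor-On \cite[Section 7]{Dor18} has solved for the rotations in the disc trick as functions of a M\"obius parameter, and we claim no novelty for the value of $\lambda$.

The simplification is that all the work on character spaces is replaced by the single identity \eqref{eq:key}.
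It is an identity between characters, so it need only be checked on $X_1$, and there it is a short computation in the disc algebra.
No result from the papers above is assumed.
Beyond the definitions, we use the maximum principle in one variable, the open mapping theorem, and the fact that characters of Banach algebras are contractive.

\section{Characters of tensor algebras}

A character of a tensor algebra is continuous, so it is determined by its restriction to the first fiber.
The next lemma extends the orbit of a character under the gauge automorphisms to a homomorphism into the disc algebra $A(\bD)$.

\begin{lemma}\label{lem:disc}
Let $\sigma$ be a character of $\cA_Y$ with $s=\|\sigma|_{Y_1}\|>0$.
There is a unital homomorphism $R\colon\cA_Y\to A(\bD)$ such that
\begin{equation}\label{eq:values}
(RT)(0)=\Phi_0(T)\quad\text{and}\quad (RT)(s\mu)=\sigma(\Gamma_\mu T)\qquad(T\in\cA_Y,\ \mu\in\bT).
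\end{equation}
\end{lemma}

\begin{proof}
On $Y_1$ we have $\sigma=\langle\,\cdot\,,b\rangle$ with $\|b\|=s\le1$.
By \eqref{eq:products}, the equality $\sigma(p_n\xi)=\langle\xi,b^{\otimes n}\rangle$ holds for elementary tensors $\xi$, and hence for all $\xi\in Y_1^{\otimes n}$.
So $\|\sigma|_{Y_n}\|\le s^n$.
Define a unital homomorphism $R\colon\cP_Y\to\bC[z]$ by
\[
(RT)(z)=\sum_{n}\sigma(\Phi_nT)\,(z/s)^n .
\]
For $|z|<1$ we get $|(RT)(z)|\le\|T\|/(1-|z|)$.
Applying this to $T^k$, taking $k$th roots and letting $k\to\infty$ gives $|(RT)(z)|\le\|T\|$.
Thus $R$ extends to a contractive homomorphism $\cA_Y\to A(\bD)$.
The equalities \eqref{eq:values} hold on $\cP_Y$, hence everywhere.
\end{proof}

\section{Classification by subproduct systems}

\subsection{Reduction to vacuum preserving isomorphisms}

A vacuum preserving isomorphism is triangular with respect to the gradings, and its diagonal is the similarity we want.

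\begin{proposition}\label{prop:diagonal}
Let $\psi\colon\cA_X\to\cA_Y$ be a vacuum preserving bounded isomorphism.
Then the maps $V_n=\Phi_n\psi|_{X_n}$ form a similarity, with $\|V_n\|\le\|\psi\|$ and $\|V_n^{-1}\|\le\|\psi^{-1}\|$.
\end{proposition}

\begin{proof}
Clearly $V_0=I$ and $\|V_n\|\le\|\psi\|$.
Let $x_1,\dots,x_n\in X_1$. Since $\Phi_0\psi(x_i)=0$ for each $i$, formula \eqref{eq:cauchy} gives
\begin{equation}\label{eq:leading}
\Phi_k\psi(x_1\cdots x_n)=0\quad(k<n),\qquad V_n(x_1\cdots x_n)=(V_1x_1)\cdots(V_1x_n).
\end{equation}
Such products span a dense subspace of $X_n$. So the second equality implies \eqref{eq:similarity}, and the first implies that $\Phi_1\psi$ vanishes on $X_n$ for $n\geq2$.
It vanishes on $X_0$ too, and therefore $\Phi_1\psi=V_1\Phi_1$ on $\cA_X$.

The inverse $\psi^{-1}$ is also bounded and vacuum preserving. Let $V_n'=\Phi_n\psi^{-1}|_{Y_n}$, so that $\|V_n'\|\le\|\psi^{-1}\|$.
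For $y\in Y_1$,
\[
V_1V_1'y=V_1\Phi_1\psi^{-1}y=\Phi_1\psi\psi^{-1}y=y,
\]
and likewise $V_1'V_1=I$.
By \eqref{eq:leading} for $\psi$ and $\psi^{-1}$, the operators $V_nV_n'$ and $V_n'V_n$ fix all products of $n$ vectors of degree one. Hence $V_n'=V_n^{-1}$.
\end{proof}

\subsection{The disc trick in closed form}

We come to the main step.

\begin{proposition}\label{prop:key}
Let $\varphi\colon\cA_X\to\cA_Y$ be an isomorphism. Put
\[
\rho=\Phi_0\varphi,\qquad \sigma=\Phi_0\varphi^{-1},\qquad r=\|\rho|_{X_1}\|,\qquad s=\|\sigma|_{Y_1}\|.
\]
Then $r=s$, and for every $\lambda\in\bT$ with $\lambda+\bar\lambda=1+r^2$ we have
\begin{equation}\label{eq:key}
\rho\,\Gamma_\lambda=\sigma\,\Gamma_{\bar\lambda}\,\varphi .
\end{equation}
\end{proposition}

\begin{proof}
The conclusion is unchanged when $(\varphi,\lambda)$ is replaced by $(\varphi^{-1},\bar\lambda)$, so we may assume that $s\le r$.
If $s=0$, then $\sigma=\Phi_0$ and $\rho=\sigma\varphi=\Phi_0$. In this case $r=0$ and both sides of \eqref{eq:key} equal $\Phi_0$.

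Suppose then that $0<s\le r\le1$, and choose a unit vector $e\in X_1$ with $\rho=r\langle\,\cdot\,,e\rangle$ on $X_1$.
Let $R$ be given by Lemma \ref{lem:disc}, and put $g_x=R\varphi(x)\in A(\bD)$ for $x\in X_1$.
For each $z\in\ol\bD$, the map $T\mapsto(R\varphi T)(z)$ is a character of $\cA_X$, hence contractive. Together with \eqref{eq:values}, this gives
\[
\|g_x\|_\infty\le\|x\|,\qquad g_x(0)=\rho(x),\qquad g_x(s)=\sigma\varphi(x)=\Phi_0(x)=0 .
\]
If $s=1$, then $g_e(0)=r=1$, so $g_e\equiv1$ by the maximum principle, contradicting $g_e(s)=0$.
Thus $s<1$, and we may divide by the Blaschke factor $B(z)=(s-z)/(1-sz)$.
The quotients $h_x=g_x/B$ lie in $A(\bD)$, and
\[
\|h_x\|_\infty\le\|x\|,\qquad h_e(0)=r/s\ge1 .
\]
By the maximum principle, $r=s$ and $h_e\equiv1$.
For fixed $z$, the linear functional $x\mapsto h_x(z)$ on the Hilbert space $X_1$ has norm at most $1$ and takes the value $1$ at the unit vector $e$. It is therefore $\langle\,\cdot\,,e\rangle$, which means that
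\[
g_x=\langle x,e\rangle B\qquad(x\in X_1).
\]
The equation for $\lambda$ can be written as $1-\bar\lambda=\lambda(1-r^2\bar\lambda)$, that is, $B(r\bar\lambda)=r\lambda$.
So by \eqref{eq:values},
\[
\sigma\Gamma_{\bar\lambda}\varphi(x)=g_x(r\bar\lambda)=r\lambda\langle x,e\rangle=\rho\Gamma_\lambda(x)\qquad(x\in X_1).
\]
The two sides of \eqref{eq:key} are characters that agree on $X_1$, so they are equal.
\end{proof}

\begin{remark}
For $r>0$, the argument of $\lambda$ has a geometric meaning: it is the angle at $0$ of the triangle with vertices $0$, $r$ and $r\lambda$, which is equilateral in the hyperbolic metric of $\bD$.
\end{remark}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (2)$\Rightarrow$(1) is trivial in both versions.

For (3)$\Rightarrow$(2), let $V$ be a similarity and let $W=\bigoplus_nV_n\colon\cF_X\to\cF_Y$.
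Then $W$ is bounded and invertible, and \eqref{eq:similarity} says that $WS(x)W^{-1}=S(V_1x)$ for $x\in X_1$.
So $T\mapsto WTW^{-1}$ is an isomorphism of $\cA_X$ onto $\cA_Y$, and it and its inverse are completely bounded.
If $V$ is an isomorphism, then $W$ is unitary and the map is completely isometric.

For (1)$\Rightarrow$(3), let $\varphi$ be a bounded isomorphism, and keep the notation of Proposition \ref{prop:key}.
Since $r\le1$, there is $\lambda\in\bT$ with $\lambda+\bar\lambda=1+r^2$.
Put $\psi=\varphi\Gamma_\lambda\varphi^{-1}\Gamma_\lambda\varphi$, a bounded isomorphism of $\cA_X$ onto $\cA_Y$. By \eqref{eq:key},
\[
\Phi_0\psi=(\rho\Gamma_\lambda)\,\varphi^{-1}\Gamma_\lambda\varphi=(\sigma\Gamma_{\bar\lambda}\varphi)\,\varphi^{-1}\Gamma_\lambda\varphi=\sigma\varphi=\Phi_0 .
\]
Proposition \ref{prop:diagonal} now shows that the maps \eqref{eq:formula} form a similarity.
If $\varphi$ is isometric, then so is $\psi$. In that case $V_n$ and $V_n^{-1}$ are both contractions, so each $V_n$ is unitary.
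\end{proof}

\end{document}
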